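\documentclass[aps,prl,twocolumn,amsfonts]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Cooling many classical particles with the fastest
microcanonical Szilard engine}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how fast a cyclic process without measurements can
extract energy from a classical many-body system prepared on an energy
surface. If the time-averaged stiffness of the potential is at most
$m\lambda^2$, the shortest cycle that lowers the mean energy from
$E_0$ to $E_{\rm f}$ lasts $\Delta S/(k_B\lambda)$ to leading order in
the size of the system, where $\Delta S$ is the difference of the
equilibrium entropies. We prove the bound and construct an engine that
attains it, for general smooth interactions and with no ergodic
hypothesis. The maximal power is therefore $k_BT\lambda$, and does not
grow with the number of particles. We also give an elementary engine,
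using pair forces only, that cools an ideal gas of any size.
\end{abstract}
\maketitle

The Kelvin statement of the Second Law forbids a cycle whose only
effect is to take energy from a system in equilibrium. Hamiltonian
mechanics confirms it when the initial phase-space density is
canonical \cite{jarzynski} or, more generally, decreases with the
energy \cite{campisi08}. The microcanonical state, confined to a
single energy surface, escapes these theorems. Sato \cite{sato} found
a counterexample, and Marathe and Parrondo \cite{marathe} designed a
microcanonical Szilard engine that cools a one-dimensional particle,
cycle after cycle, without measuring it. Their protocol does not
extend to several particles, and they asked whether systematic
extraction is peculiar to one degree of freedom.

Later engines with one degree of freedom extract nearly all the energy
in one cycle \cite{vj} or operate in finite time \cite{acconcia}.
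Soriani and Bonan\c{c}a \cite{soriani} observed numerically a partial
extraction with two degrees of freedom, in a cycle that includes a
measurement. For large systems, an energy shell of fixed width yields
no extensive work \cite{tasaki,an,campisi26}. On the other hand,
Campisi \cite{campisi26} noted that volume-preserving rearrangements
release all the energy of an ideal gas when the width vanishes at
fixed size, and Kazandjian, Pozzoli and Sigalotti \cite{kps} proved
that rearrangements of a density can be approximated using
time-dependent potentials. The existence of many-body engines is
implicit in these two works. Neither limits the strength of the
driving, so they do not tell what a limited agent can achieve in a
given time.

In this Letter we solve that problem for an agent limited by the
stiffness of the potentials it can apply. We first describe an
explicit engine for an ideal gas. We then prove a lower bound on the
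duration of any cooling cycle, and construct an engine for interacting
systems that attains the bound, including its prefactor.

Consider $n$ degrees of freedom with Hamiltonian $H=|p|^2/2m+U(x)$,
where $x,p\in\mathbb R^n$ and $U$ is smooth with $U\ge U(0)=0$. Let
$\phi(E)$ be the volume of the region $H\le E$, and
$S(E)=k_B\ln\phi(E)$. The initial distribution is
$\delta(H-E_0)/\phi'(E_0)$. For $0<t<\tau$ the agent replaces $U$ by a
potential $V(x,t)$, chosen in advance, and then restores $U$. The only
restriction is on the stiffness of this total potential:
\begin{equation}
\frac1\tau\int_0^\tau\!\kappa(t)\,dt\le m\lambda^2,\quad
\kappa(t)=\sup_x\|\nabla^2V(x,t)\|,
\label{stiff}
\end{equation}
where $\|\nabla^2V\|$ is the operator norm of the Hessian. A kick
$f(x)\delta(t-t_0)$ contributes $\sup\|\nabla^2f\|$ to the integral.
Kicks are only a convenience: short pulses with the same integral
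reproduce their effect to any accuracy on compact sets. We call
$\tau_{\min}$ the infimum of the durations of cycles obeying
Eq.~(\ref{stiff}) whose final mean energy is at most $E_{\rm f}$.

We fix an arbitrary unit of energy and set $m=\lambda=k_B=1$. Our
assumptions are that, for some $c\ge1$,
\begin{equation}
\begin{gathered}
\|\nabla^2U\|\le n^c,\qquad 3\le E_{\rm f}<E_0\le n^c,\\
U(x)>E_0+1\quad\text{for }|x|>n^c .
\end{gathered}
\label{hyp}
\end{equation}
They hold, for instance, for a fluid whose pair potential has bounded
second derivatives, held by soft quadratic walls. Our main result is
that there are constants $C$ and $n_0$, depending only on $c$, such
that for $n\ge n_0$
\begin{align}
\tau_{\min}&\ge S(E_0)-S(E_{\rm f}+2)-C\ln n,
\label{lower}\\
\tau_{\min}&\le\Big(1+\frac{C}{\ln n}\Big)
\big[S(E_0+1)-S(E_{\rm f}-2)\big]\nonumber\\
&\qquad+C\ln n .
\label{upper}
\end{align}
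Suppose that the energies are proportional to $n$ and that entropy
differences per degree of freedom have a continuous limit. The shifts
of the energies are then immaterial and, restoring units,
\begin{equation}
\tau_{\min}=\frac{S(E_0)-S(E_{\rm f})}{k_B\lambda}+o(n).
\label{law}
\end{equation}
Since $dE=T\,dS$, the largest work obtainable in this limit grows with
the allotted time at the rate $k_BT\lambda$, where $T$ is the
temperature at the final energy.

Our engines are assembled from three kinds of strokes. Each stroke has
mean stiffness at most one, so any sequence of them obeys
Eq.~(\ref{stiff}). Coordinates that take no part in a stroke of
duration $t\ge2\pi$ are {\em parked} in a harmonic trap of period $t$,
which returns them exactly to their previous state.

A {\em rotation} of the plane $(x_i,p_i)$ by any angle is produced by
the trap $x_i^2/2$ in a time between $2\pi$ and $4\pi$. The inverted
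trap $-x_i^2/2$ multiplies $x_i\pm p_i$ by $e^{\pm t}$. Placed between
a rotation and its inverse, it gives the {\em squeeze}
$(x_i,p_i)\to(sx_i,p_i/s)$ in a time at most $|\ln s|+8\pi$. Several
coordinates can be rotated or squeezed at once.

Finally, let $f$ depend on at most one variable from each pair
$(x_i,p_i)$. The {\em shear} generated by $f$ is
\begin{equation}
x_i\to x_i+\partial f/\partial p_i,\qquad
p_i\to p_i-\partial f/\partial x_i .
\end{equation}
It is a kick, preceded by the quarter turns that make all arguments of
$f$ into positions and followed by their inverses. If
$\|\nabla^2f\|\le A$ with $A\ge1$, we perform the kick by squeezing
all coordinates with $s=\sqrt A$, kicking with $f(x/s)$, and undoing
the squeeze. This kick adds at most $1$ to $\int\kappa\,dt$. We
compensate by parking the system for a time $4\pi$, which adds only
$\pi$. A shear is thus realized exactly in a time $O(1+\ln A)$.

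The mechanism is easiest to see in an ideal gas with $n\ge2$
coordinates in $[-L,L]$ and $|p|^2/2=E_0$. The hard walls are removed
during the cycle and put back at its end. We park $x_2,\dots,x_n$ and
let $x_1$ move in a static potential that vanishes on $[-L,L]$, has
positive slope elsewhere, and equals $x_1$ for $|x_1|\ge L+1$. Fix a
small $v>0$. After a long enough time, every trajectory that started
with $|p_1|\ge v$ is sliding down the ramp on the left. By energy
conservation,
\begin{equation}
x_1+|p|^2/2=E_0 .
\label{ramp}
\end{equation}
The shear generated by
\begin{equation}
f_0(p)=\frac{p_1^3}{6}+\frac{p_1}{2}\sum_{k\ge2}p_k^2-E_0p_1
\label{cubic}
\end{equation}
adds $|p|^2/2-E_0$ to $x_1$, and so makes $x_1=0$ {\em exactly}. Our
knowledge of the total energy has become knowledge of one coordinate.
Now $p_1$ can be reduced at will by squeezing, while $x_1$ stays zero.
We first squeeze until $|p_1|\le L/2$.

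We use $p_1$ as the memory of a Maxwell demon, in the manner of
Bennett \cite{bennett82}. A squeeze with $s=2$ halves
$p_2,\dots,p_n$ and spreads $x_2,\dots,x_n$ over $[-2L,2L]$. Let $g$
be a smooth step with $g(u)=\pm L$ for $\pm u\ge\eta L$, where
$0<\eta<1/2$. For each $k\ge2$ in turn, we apply three strokes. The
shear $-x_1g(x_k)$ adds $\pm L$ to $p_1$ according to the sign of
$x_k$, and leaves $p_k$ unchanged because $x_1=0$. The shear
$-p_kg(p_1)$ moves $x_k$ back into $[-L,L]$, and leaves $x_1=0$
because $g'(p_1)=0$. A squeeze with $s=3$ restores $|p_1|\le L/2$.

The whole pass can be repeated. After $j$ passes, and a last squeeze
that makes $|p_1|\le2^{-j}v$, the gas is inside its box with energy at
most $E_0/4^j$. The protocol fails only if initially $|p_1|<v$, or if
some $|x_k|<\eta L$ when its sign is recorded. The probability of
these events vanishes with $v$ and $\eta$. We have thus obtained for
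any number of particles the factor $1/4$ per cycle found in
Ref.~\cite{marathe} for one particle and a thin barrier. Each pass
takes $O(n)$ strokes, no term in any potential couples more than two
coordinates, and the agent measures nothing.

This engine treats the coordinates one after another. Could a better
one cool them all in parallel? To show that it cannot, we return to
the systems of Eq.~(\ref{hyp}) and prove Eq.~(\ref{lower}). We call a
quantity {\em moderate} if it is bounded by a power of $n$ whose
exponent depends only on $c$. Constants in $O(\cdot)$ also depend only
on $c$. Since $|\nabla U|\le n^c|x|$, there is a moderate $G\ge n^c$
that bounds $|\nabla H|$ within unit distance of the region
$H\le E_0+1$.

Writing $p$ in polar coordinates, the volume element is
$|p|^{n-2}dx\,d\Omega\,dE$, with $|p|^2=2(E-U)$. Hence
\begin{equation}
\phi'(E_0)=\int|p|^{n-2}dx\,d\Omega\ge\frac{n\,\phi(E_0)}{2E_0},
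\label{dos}
\end{equation}
because $\phi(E_0)=\int|p|^n dx\,d\Omega/n$. The energy surface lies
over the ball $|x|\le n^c$, and has $|p|\ge1$ over the ball
$|x|\le n^{-c}$. Taking from now on $v=n^{-4c-2}$ and $n\ge4$, we find
that initially
\begin{equation}
{\rm Prob}(|p|<v)\le v^{n-2}n^{2cn}\le n^{-n}.
\label{slow}
\end{equation}

The difference $\delta z=(\delta x,\delta p)$ between any two
trajectories satisfies
\begin{equation}
\Big|\frac{d}{dt}|\delta z|^2\Big|
\le2(1+\kappa)|\delta x||\delta p|\le(1+\kappa)|\delta z|^2 .
\label{gronwall}
\end{equation}
A protocol of duration $\tau$ obeying Eq.~(\ref{stiff}) therefore
expands or contracts distances by at most a factor $e^\tau$. This
includes kicks, as limits of pulses.

Take $E\le E_0+1$, and let $\mathcal A$ be the set of initial
conditions with $|p|\ge v$ that end with $H\le E$. Thicken
$\mathcal A$ by lengthening $p$, at fixed $x$ and direction, until the
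energy has grown by $\epsilon=ve^{-\tau}/G$. The volume element grows
with $|p|$, so the volume swept is at least
$\epsilon\,\phi'(E_0)\,{\rm Prob}(\mathcal A)$. Every swept point is
within $\epsilon/v$ of $\mathcal A$. It ends within $1/G$ of the
region $H\le E$, and hence with $H\le E+1$. By Liouville's theorem the
swept volume is at most $\phi(E+1)$. Together with Eqs.~(\ref{dos})
and (\ref{slow}), this gives
\begin{equation}
{\rm Prob}(H_{\rm final}\le E)\le
\frac{2E_0G}{nv}\,e^{\tau}\,\frac{\phi(E+1)}{\phi(E_0)}+n^{-n}.
\label{tail}
\end{equation}
If the final mean energy is at most $E_{\rm f}$, Markov's inequality
shows that the left side is at least $1/(E_{\rm f}+1)$ for
$E=E_{\rm f}+1$. The prefactor in Eq.~(\ref{tail}) is moderate, and
Eq.~(\ref{lower}) follows for large $n$.

To attain this bound we need a fast way to shuffle phase space. Divide
it into cubic cells of side $h$. The {\em core} of a cell is the
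concentric cube of side $(1-\eta)h$. A given point lies outside the
cores for a fraction at most $2n\eta$ of the possible offsets of the
grid. For any probability distribution we can therefore choose the
offset so that the cores miss a probability at most $2n\eta$. We
measure $x$ and $p$ from a cell center in units of $h$. This
multiplies potentials and generating functions by $h^{-2}$, and
changes neither stiffnesses nor durations.

Label the cells of a block by their centers $(a,b)$, with
$a,b\in\{0,\dots,K-1\}^n$, and let $(a,b)\to(a',b')$ be any one-to-one
map from some of these cells into the block. Permutations of cells by
Hamiltonian flows were constructed in Ref.~\cite{kps}. We need a
version with a fixed number of strokes, which we obtain from the
compute-and-uncompute method of reversible logic \cite{bennett73}.
With $\alpha=a+Kb$ and $\beta=Ka'+b'$, the {\em shuffle} is
\begin{equation}
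\begin{split}
(a,b)&\to(\alpha,b)\to(\alpha,2\alpha)\to(2\beta,2\alpha)\\
&\to(2\beta,\beta)\to(a',\beta)\to(a',b').
\end{split}
\label{shuffle}
\end{equation}
Each arrow adds to one label a function of the other, with components
of size at most $2K^2$.

In the first two and last two arrows, this function acts component by
component, since $b_i=\lfloor\alpha_i/K\rfloor$ and
$a_i'=\lfloor\beta_i/K\rfloor$. These arrows are shears generated by
sums of primitives of smooth staircase functions. The staircases are
constant on each core, are bounded by $2K^2$, and have slopes
$O(K^2/\eta)$. For the other two arrows, fix a smooth function $\chi$
with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. The third arrow is generated by
\begin{equation}
\sum_\alpha(2\beta-\alpha)\cdot(p-2\alpha)
\prod_{i=1}^n\chi(2|p_i-2\alpha_i|),
\end{equation}
whose terms do not overlap. The fourth is built in the same way, since
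$\beta$ determines $\alpha$. The gradients and Hessians of these two
functions are bounded by a fixed polynomial in $n$ and $K$.

The shuffle thus translates each chosen core rigidly onto its target
in a time $O(\ln(nK/\eta))$. It displaces {\em every} point of phase
space by at most $h$ times a fixed polynomial in $n$ and $K$,
independently of $\eta$.

A single shuffle already cools any confined system, for any $n$. The
energy surface is compact and has zero volume, so for small $h$ it
meets fewer cells than fit in the region $H<\epsilon$, for any given
$\epsilon>0$. Sending those cells there and taking $\eta$ small gives
a mean energy below $2\epsilon$. For large $n$, however, this requires
exponentially fine grids. Our optimal engine uses three shuffles with
moderate $K$ and $1/\eta$, and spends almost all its time squeezing
the memory. It has four steps.

(a) {\em Lift.} Put $F=C_\chi G$, where $C_\chi\ge8$ is a constant
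fixed below, and
\begin{equation}
\rho=\frac{v^2}{8F},\qquad h=\frac{\rho}{\sqrt n}.
\end{equation}
Cells of side $h$ have diameter less than $1/G$. Those that meet the
energy surface lie in $H\le E_0+1$, so their total volume is at most
$\phi(E_0+1)$. For each position label $a$ of these cells, with center
$x_a$, choose a point $X_a$ of the position grid as follows. Its first
component is within $h$ of $U(x_a)$. Its other components have the
labels $\lceil1/h\rceil(a_2+Ka_1,a_3,\dots,a_n)$. The points $X_a$ are
at least a unit distance apart and lie in a block of moderate size. A
shuffle translates the cores by $X_a-x_a$ without changing the
momenta. We call a trajectory {\em good} if it starts in a core with
$|p|\ge v$.

(b) {\em Fall.} Each cell now sits at a height $x_1$ that matches its
former potential energy. We apply the static potential
\begin{equation}
V=x_1+\sum_a\chi\Big(\frac{|x-X_a|}{\rho}\Big)
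\big[U(x-X_a+x_a)-x_1\big].
\label{fall}
\end{equation}
Where $|x-X_a|\le2\rho$, the bracket is at most
$2G\rho+h+2\rho\le5G\rho$ in size, its gradient is at most $2G$, and
its Hessian is at most $G$. We can therefore fix $C_\chi$, depending
only on $\chi$, so that $|\nabla V|\le F$ and
$\|\nabla^2V\|\le F/\rho$ everywhere.

A good trajectory begins this step within $\rho/2$ of its $X_a$, with
$|p|^2/2+V=E_0$ exactly and $v\le|p|\le G$. After a time $t_0=v/F$,
\begin{equation}
\begin{split}
|x-X_a|&\ge vt_0-\tfrac12Ft_0^2-\tfrac12\rho>2\rho,\\
|x-X_a|&\le Gt_0+\tfrac12Ft_0^2+\tfrac12\rho<\tfrac14 .
\end{split}
\end{equation}
It is then outside the support of every term of the sum in
Eq.~(\ref{fall}), so Eq.~(\ref{ramp}) holds. The motion itself has
switched off the interaction, without spreading the energy. The shear
(\ref{cubic}), smoothly cut off beyond $|p|=G+2$, now makes $x_1=0$.

The potential (\ref{fall}) is too stiff to be applied directly. The
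same map results from squeezing all coordinates with
$s=(F/\rho)^{1/4}$, applying $s^{-2}V(x/s)$ for the time
$s^2t_0=\sqrt8$, and undoing the squeeze. The stiffness is then at
most one, and step (b) lasts $O(\ln n)$. Let $\Psi$ be the map it
produces. By Eq.~(\ref{gronwall}), $\Psi^{-1}$ has a moderate
Lipschitz constant $\Lambda\ge1$.

(c) {\em Sort.} Introduce a second grid, of side
$h'=h/[(2n)^{3/2}\Lambda]$, with a cell center at the origin of the
plane $(x_1,p_1)$. Choose its offset in the other $2n-2$ variables so
that these variables miss the cores with probability at most $2n\eta$.
The trajectories that miss them are no longer called good. One
squeeze, by a moderate factor, brings all good trajectories to $x_1=0$
and $|p_1|\le h'/4$. They now lie in cores. Let $M$ be the number of
cells they occupy.

To bound $M$, pick one good trajectory in each of these cells and take
the cell $Q$ that contained it just before the squeeze. The cells $Q$
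are distinct, because the squeeze does not affect the other $2n-2$
variables. Each set $\Psi^{-1}(Q)$ has volume $h'^{2n}$, has diameter
at most $h/2n$, and meets one of the cells lifted in step (a). It lies
inside that cell dilated by the factor $1+1/n$. Hence
\begin{equation}
Mh'^{2n}\le(1+1/n)^{2n}\phi(E_0+1)\le e^2\phi(E_0+1).
\end{equation}
Let $M'$ be the number of cells contained in $H\le E_{\rm f}-1$. They
include all cells that meet $H\le E_{\rm f}-2$, so
$M'h'^{2n}\ge\phi(E_{\rm f}-2)$. Therefore
\begin{equation}
\ln\frac{M}{M'}\le\Delta\equiv S(E_0+1)-S(E_{\rm f}-2)+2 .
\label{count}
\end{equation}

The occupied cells lie in a block of moderate size, so there is a
moderate integer $R\ge n$ with $R^{n-1}\ge M$. Number them from $0$ to
$M-1$, and let $d_2,\dots,d_n$ be the digits of the number in base
$R$, starting from the least significant. Measure $x$ and $p$ in units
of $h'$, from a cell center near the origin with $x_1=p_1=0$. A
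shuffle sends each occupied cell to the one centered at
$x=(0,2d_2,\dots,2d_n)$, $p=0$. Good trajectories then satisfy, for
all $k\ge2$,
\begin{equation}
x_1=0,\ \ |p_1|\le\tfrac14,\ \
|x_k-2d_k|<\tfrac12,\ \ |p_k|<\tfrac12 .
\label{sorted}
\end{equation}

(d) {\em Erase.} Let $\sigma$ be a fixed smooth function of period $2$
with $\sigma(u)=u$ for $|u|\le1/2$, and define
\begin{equation}
f(u,w)=\big[uw-\sigma(u)\sigma(w)\big]\,
\chi\Big(\frac{|u|}{2R}\Big)\chi\Big(\frac{|w|}{2R}\Big).
\end{equation}
Its gradient is $O(R)$ and its Hessian is $O(1)$, uniformly in $R$.
For a digit $d$, we have $f=2d\,w$ whenever $|u-2d|<1/2$ and
$|w|<1/2$. The shear $-f(x_k,x_1)$ therefore adds $2d_k$ to $p_1$. The
shear $-f(p_1,p_k)$ then subtracts $2d_k$ from $x_k$. Neither changes
any other variable of a good trajectory, and each lasts $O(1)$. A
squeeze of the memory with $s=8R$ restores Eq.~(\ref{sorted}), with
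$d_k$ replaced by zero. One digit has been erased in a time
$\ln R+O(1)$.

In this last squeeze we replace the inverted trap by the potential
with $V'(0)=0$ and $V''=-\chi(|x_1|/2R)$. Its stiffness is still one,
and its force is $O(R)$ everywhere. Good trajectories are unaffected,
since they move along the contracting line within a distance $2R$ of
the origin.

Let $r$ be the least nonnegative integer with $R^rM'\ge M$. Then
$r\le n-1$ and, by Eq.~(\ref{count}), $r\le1+\Delta/\ln R$. After the
$r$ least significant digits are erased, the good trajectories occupy
the cores of at most $\lceil M/R^r\rceil\le M'$ cells. A third shuffle
sends these into the region $H\le E_{\rm f}-1$, and the agent restores
$U$.

The remaining trajectories have probability at most $4n\eta+n^{-n}$,
and we must check that they do not spoil the mean energy. Each shuffle
and shear displaces every point by a moderate amount. The fall has a
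moderate force and $t_0<1$, and the squeeze in step (c) is a single
linear map of moderate norm. For the $r$ squeezes of step (d), use the
rotated coordinates of the plane $(x_1,p_1)$ in which the inverted
trap acts; they are the same for all $r$. In these coordinates each
squeeze is a flight of duration $\ln8R$ under a force $O(R)$. With
each digit the momentum grows by $O(R\ln R)$, and the position by at
most $O(R)$ plus $\ln8R$ times the largest momentum. Both remain
moderate, because $r<n$.

None of these bounds depends on $\eta$. Since $U\le n^c|x|^2/2$, all
final energies are below $n^{C'}$, with $C'$ depending only on $c$.
Choosing $\eta=n^{-C'-2}$, the final mean energy is at most
\begin{equation}
E_{\rm f}-1+4/n+n^{C'-n}<E_{\rm f}
\end{equation}
for large $n$. With this choice the three shuffles last $O(\ln n)$, so
the duration of the whole cycle is
\begin{equation}
\tau\le\Big(1+\frac{\Delta}{\ln R}\Big)\big[\ln R+O(1)\big]+O(\ln n).
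\end{equation}
As $R$ is moderate and $R\ge n$, this proves Eq.~(\ref{upper}).

These engines settle a question of principle and are not practical
refrigerators. Suppose that the initial state is uniform on a shell
$E_0\le H\le E_0+\delta$. By Liouville's theorem, the probability of
ending below $E_{\rm f}+1$ is at most
$\phi(E_{\rm f}+1)/[\delta\,\phi'(E_0)]$. Extensive cooling thus
requires an exponentially small $\delta$, in agreement with
Refs.~\cite{tasaki,an,campisi26} and with the information balance of
Ref.~\cite{vj}. Moreover, the shuffles use $n$-body potentials
specified by exponentially many numbers. Pair forces suffice to cool
the ideal gas, but we have not shown that they can reach the optimal
prefactor in Eq.~(\ref{law}).

The Kelvin statement therefore fails for exactly microcanonical
systems of every size, and Eq.~(\ref{law}) is what takes its place. An
energy surface is thin in only one direction. Making room for the
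entropy of the system amounts to stretching that direction, which
cannot be done faster than at the rate $\lambda$, however many
particles the agent acts on. A related link between an instability
rate and an entropy flow is known for the open inverted oscillator
\cite{zurek} and for feedback stabilization \cite{nair}. Here it
implies that, at finite temperature, no cycle with $\lambda\tau=o(n)$
extracts a finite energy per particle, whereas cycles with
$\lambda\tau$ proportional to $n$ do.

\end{document}
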